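# Complete spectral phase diagram of the non-Hermitian Creutz ladder with imbalanced legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all values of its six hopping parameters, when the non-reciprocal Creutz ladder has a real or an imaginary bulk spectrum under open boundary conditions (OBC). The known solution requires balanced legs, for which the ladder splits into two SSH chains. We derive the characteristic polynomial of the coupled problem at every length and prove a closed-form necessary and sufficient condition for reality. Whenever it holds, every finite ladder has a real spectrum, apart from one midgap pair in an explicitly identified case. The real and imaginary regions of the balanced ladder are generically destroyed by arbitrarily weak imbalance. Stable real and imaginary phases exist instead at nonzero imbalance, and they touch the balanced ladder only on its exceptional lines. We also find an exceptional flat band holding one third of all states, and a counterexample to a conjectured reality criterion for block Toeplitz matrices.

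## I. Introduction

A non-reciprocal lattice can have real energies under OBC even when its spectrum under periodic boundary conditions (PBC) is complex. In the simplest cases an imaginary gauge transformation (IGT) makes the open chain Hermitian [1]. In general one needs non-Bloch band theory [2,3], in which a generalized Brillouin zone (GBZ) describes both the spectrum and the non-Hermitian skin effect. The GBZ is defined implicitly, so it does not directly say which hoppings give a real spectrum.

The Creutz ladder [4] combines this question with flat-band physics. Its non-Hermitian versions have been studied for their topology [5], their compact localization [6] and their bulk–boundary correspondence in symmetric regimes [7]. Dutta and Choudhury [8] introduced a six-parameter version and solved it when the two legs are balanced. It then decouples into two Su–Schrieffer–Heeger (SSH) chains, and an IGT yields real, imaginary and complex regions separated by exceptional lines. They left imbalanced legs open. This extension is singular, because weak coupling between non-Hermitian chains can change the thermodynamic spectrum discontinuously [9].

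Existing general results do not settle the problem. Hu *et al.* [10] traced non-Bloch real–complex transitions to coalescing saddle-point energies. They locate a threshold by testing the roots of a resultant against the GBZ condition. Few-mode projections give thresholds for finite ladders [11]. For a single band there are geometric criteria in terms of curves of real energy [12,13]. For several bands, Giandinoto [14] proved that a criterion of this type is necessary and conjectured that it is sufficient.

Here we obtain the phase diagram on the whole parameter space, including its boundaries and degenerate cases. Both directions of the criterion are proved, and no numerical input is used.

Section II sets up the model and its PBC spectrum. Section III states and proves the OBC phase diagram. Section IV treats the skin effect and disproves the conjecture of Ref. [14]. Section V gives the dynamical consequences, and Sec. VI concludes.

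## II. Model and PBC spectrum

With $\Psi_j=(a_j,b_j)^{\mathrm T}$ and real parameters, the Hamiltonian of Ref. [8] is

$$
\mathcal H=\sum_j\left(\Psi_{j+1}^\dagger\mathcal A_+\Psi_j+\Psi_j^\dagger\mathcal A_-\Psi_{j+1}\right),\qquad
\mathcal A_\pm=\begin{pmatrix}\mp i(t_1\pm\gamma_1)&-(t_0\pm\gamma_0)\\-(t_0\pm\gamma_0)&\pm i(t_2\pm\gamma_2)\end{pmatrix}.
$$

We keep the notation of that work:

$$
t_{1,2}=\bar t\pm\Delta t,\qquad \gamma_{1,2}=\bar\gamma\pm\Delta\gamma,\qquad g,g'=\bar t\pm t_0,\qquad f,f'=\bar\gamma\pm\gamma_0,
$$

together with $u^2=g^2-f^2$ and $v^2=g'^2-f'^2$, which can have either sign. We also define

$$
d_\pm=\Delta t\pm\Delta\gamma,\qquad p_\pm=(g\pm f)(g'\pm f'),
$$

so that $p_+p_-=u^2v^2$. The balanced ladder has $d_+=d_-=0$.

In the basis $(a_j\pm ib_j)/\sqrt2$ the hopping matrices become $-iA$ and $iB$, where

$$
A=\begin{pmatrix}d_+&g+f\\g'+f'&d_+\end{pmatrix},\qquad
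B=\begin{pmatrix}d_-&g'-f'\\g-f&d_-\end{pmatrix}.\tag{1}
$$

A phase $(-i)^j$ on cell $j$ removes the factors $\mp i$. The eigenvalue equation is then $E\psi_j=A\psi_{j-1}+B\psi_{j+1}$, and a wave $\psi_j\propto z^{-j}$ is governed by $h(z)=zA+B/z$. Its characteristic polynomial is

$$
P(z)=z^2\det[E-h(z)]=\alpha z^4-2d_+Ez^3+(E^2-K)z^2-2d_-Ez+\beta,\tag{2}
$$

where $\alpha=\det A=d_+^2-p_+$ and $\beta=\det B=d_-^2-p_-$. The coefficient $K$ and the other combinations we need are

$$
\begin{gathered}
\delta=d_+d_-,\qquad K=u^2+v^2-2\delta,\qquad D=\alpha\beta,\\
\Sigma=\alpha d_-^2+\beta d_+^2,\qquad \Gamma=\alpha d_-^2-\beta d_+^2=p_-d_+^2-p_+d_-^2 .
\end{gathered}\tag{3}
$$

All five are invariant under the IGT $(A,B)\to(rA,B/r)$.

*PBC spectrum.* For $|z|=1$ the bands are

$$
E_\pm=d_+z+d_-z^{-1}\pm\sqrt{u^2+v^2+p_+z^2+p_-z^{-2}} .\tag{4}
$$

Both are real exactly when their sum is real and the radicand is nonnegative. This means $\Delta\gamma=0$, $\bar t\bar\gamma=t_0\gamma_0$ and $u^2,v^2\ge0$. A PBC flat band requires $P$ to vanish identically in $z$, and hence $\alpha=\beta=0$.

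## III. OBC spectrum and phase boundaries

Let $H_L$ be the open ladder with $L$ cells. Its eigenvalues come in pairs $\pm E$, so $\chi_L=\det(E-H_L)$ is a monic polynomial of degree $L$ in $\lambda=E^2$. We show below that the distribution of its roots converges to a probability measure $\mu$.

We call the bulk spectrum *real* if $\mu$ is supported in $[0,\infty)$, and *imaginary* if it is supported in $(-\infty,0]$. If it is not real, a finite fraction of the eigenvalues stays a finite distance from the real axis.

*Phase diagram.* For $\delta>0$ define

$$
C(w)=\delta w(w^2+12D)-\Sigma(3w^2+4D),\qquad \Phi(w)=\frac{3w^2+4D}{4\delta}-3w,
$$

and the threshold

$$
K_c=\max\Big\{\,2\,\mathrm{Re}\sqrt D,\ \max_{w\in\mathbb R:\ C(w)=0}\Phi(w)\Big\}.\tag{5}
$$

For $D\Gamma\ne0$ the equation $C(w)=0$ is solved by a single cube root, since it is equivalent to

$$
\left(\frac{w+2\sqrt D}{w-2\sqrt D}\right)^3=\frac{\Sigma+2\delta\sqrt D}{\Sigma-2\delta\sqrt D}.\tag{6}
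$$

**Theorem.** *The OBC bulk spectrum is real if and only if at least one of the following holds:*

- *(a) $\Gamma=0$ and $\delta,u^2,v^2\ge0$;*
- *(b) $u^2=v^2$, $D\ge0$ and $\delta+u^2\ge\sqrt D$;*
- *(c) $\delta>0$ and $K\ge K_c$.*

*In these cases all eigenvalues of $H_L$ are real for every $L$, with one exception: if $D<0$ and $L\equiv2\pmod4$, exactly one pair is imaginary. The bulk spectrum is imaginary if and only if (a), (b) or (c) holds after reversing the signs of $\delta$, $u^2$ and $v^2$ at fixed $D$, $\Sigma$ and $\Gamma$.*

For balanced legs $\Gamma=\delta=0$, and the theorem reduces to the condition $u^2,v^2\ge0$ of Ref. [8]. The imaginary case follows from the real one, because $B\to-B$ reverses the stated signs and multiplies the spectrum by $i$.

We first compute $\chi_L$ and $\mu$. We then treat the hypersurfaces $u^2=v^2$ and $\Gamma=0$. Finally we prove that (c) is always sufficient, and that it is necessary away from these hypersurfaces.

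*Characteristic polynomial.* Let $z_1,\dots,z_4$ be the roots of $P$. By Vieta's formulas, the three numbers

$$
w_1=\alpha(z_3z_4+z_1z_2),\quad w_2=\alpha(z_2z_4+z_1z_3),\quad w_3=\alpha(z_2z_3+z_1z_4)
$$

are the roots of the resolvent cubic

$$
\begin{gathered}
Q(w)=(w+K)(w^2-4D)-\lambda N(w),\\
N(w)=w^2-4\delta w+4\Sigma-4D=(w-2\delta)^2-4u^2v^2 .
\end{gathered}\tag{7}
$$

The two hypersurfaces enter through the identities

$$
N(-K)=(u^2-v^2)^2,\qquad N(2\sqrt D)\,N(-2\sqrt D)=16\Gamma^2.\tag{8}
$$

Define rescaled Chebyshev polynomials by $V_n(y+D/y)=y^n+(D/y)^n$. Then, with a contour enclosing all roots of $Q$,

$$
\chi_L(\lambda)=\frac1{2\pi i}\oint\frac{(w+K)\,V_{L+1}(w)}{Q(w)}\,dw .\tag{9}
$$

Related Chebyshev formulas are known for scalar five-diagonal determinants [15].

To prove (9), take generic parameters and use the transfer-matrix identity [16]

$$
\chi_L=\alpha^L\det(\mathcal T^L)_{11},\qquad 
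\mathcal T=\begin{pmatrix}EA^{-1}&-A^{-1}B\\1&0\end{pmatrix},
$$

where the subscript selects the upper left $2\times2$ block. The eigenvalues of $\mathcal T$ are the $z_i$. By the Cauchy–Binet formula, this expression is a linear combination of the six sequences $(\alpha z_iz_j)^L$ for all integers $L$. So is the right side of (9), and it suffices to compare six consecutive values. For $L=-3,\dots,2$ both give

$$
\lambda/D^2,\quad 1/D,\quad 0,\quad 1,\quad \lambda,\quad \lambda^2-(K+4\delta)\lambda+D .
$$

For $L\ge1$ both sides of (9) are polynomials in the parameters, so the identity holds for all parameter values, including complex ones. In particular,

$$
\chi_L(0)=0\quad(L\text{ odd}),\qquad \chi_L(0)=D^{L/2}\quad(L\text{ even}).\tag{10}
$$

*Thermodynamic limit.* Let $Y(\lambda)$ be the largest modulus of a root of the sextic $\prod_i(y^2-w_iy+D)$. For $\alpha\neq0$ these roots are the products $\alpha z_iz_j$. If $u^2\ne v^2$, then $\mu$ exists and

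$$
\int\ln|\lambda-\lambda'|\,d\mu(\lambda')=\ln Y(\lambda).\tag{11}
$$

This is the usual non-Bloch prescription [3]. We verify it because it can fail for decoupled chains.

By (8), a root of $Q$ that is independent of $\lambda$ can only be $\pm2\sqrt D$. The other roots solve $R(w)=\lambda$, where $R=(w+K)(w^2-4D)/N$. Discard the critical values of $R$ and the image of the segment joining $\pm2\sqrt D$, a set of zero area. Each nonconstant root is then simple and equals $y_i+D/y_i$, with $y_i$ locally analytic and $|y_i|>\sqrt{|D|}$.

Suppose $|y_i|=|y_j|$ on a set of positive area. Then $y_j=cy_i$ for a constant $c$, so the rational function $R(y+D/y)$ is invariant under $y\to cy$. It behaves as $y$ at infinity, which forces $c=1$ and $i=j$.

For almost every $\lambda$, therefore, one simple pole dominates (9). Its residue is nonzero, since $Q(-K)\neq0$ for $\lambda\ne0$. Thus $L^{-1}\ln|\chi_L|\to\ln Y$ almost everywhere. The roots of $\chi_L$ are uniformly bounded, so every weak limit of their distributions has the potential $\ln Y$. This proves (11).

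*The hypersurface $u^2=v^2$.* Here $[A,B]=(u^2-v^2)\sigma_z$ vanishes, so $A$ and $B$ can be triangularized together. The spectrum is that of two Hatano–Nelson chains,

$$
E=2\sqrt{\kappa_{1,2}}\,\cos\frac{\pi n}{L+1},\qquad n=1,\dots,L,
$$

where $\kappa_{1,2}$ are the eigenvalues of $AB$. They solve $\kappa^2-2(\delta+u^2)\kappa+D=0$, and both are nonnegative exactly under (b).

*The hypersurface $\Gamma=0$.* Now $p_+d_-^2=p_-d_+^2$, and the square of this quantity is $\delta^2u^2v^2$. Hence $D=(\delta-uv)^2$ for a suitable choice of the square roots $u,v$. By (7) and (9), $\chi_L$ depends only on $\delta,u^2,v^2,D$. It is therefore unchanged if we replace (1) by

$$
\tilde A=\begin{pmatrix}\sqrt\delta&u\\v&\sqrt\delta\end{pmatrix},\qquad \tilde B=\tilde A^{\mathrm T}.
$$

Under (a) this ladder is Hermitian, so all eigenvalues are real.

For the converse, assume also $u^2\neq v^2$. The quartic of the new ladder is palindromic, so its roots pair as $z,1/z$. Jensen's formula identifies $\ln Y$ with the average of $\ln|P|$ over the unit circle, and this extends by continuity to $\det\tilde A=0$. By (11) the bulk spectrum is then the Bloch spectrum

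$$
2\sqrt\delta\cos k\pm\sqrt{u^2+v^2+2uv\cos2k}.
$$

Reality requires $\delta\ge0$ and $(u\pm v)^2\ge0$, which is (a).

*Non-Bloch waves at real energy.* Now let $\delta>0$ and $\Gamma\ne0$. An IGT and a change of energy unit by $\sqrt\delta$ replace $(A,B)$ by $(A/d_+,B/d_-)$. In these *reduced units* $d_\pm=1$, and $\alpha,\beta,K$ stand for $\alpha/d_+^2,\ \beta/d_-^2,\ K/\delta$. Condition (c) is unchanged, and $\alpha\ne\beta$. After reflecting the ladder if necessary, $\tau=\beta/\alpha$ lies in $[-1,1)$.

For $x>0$ put

$$
w=\alpha x+\frac\beta x,\qquad \omega=\alpha x-\frac\beta x,\qquad \ell=\alpha x-\beta,\qquad T=\frac{(x-1)w}{2\ell}.
$$

Direct expansion gives

$$
w^2-\omega^2=4D,\qquad N(w)=\omega^2-\frac{4(x-1)\ell}{x},\qquad 1+T=\frac{(x+1)\omega}{2\ell}.\tag{12}
$$

We look for real energies at which $P$ has roots $z_{2,3}=\sqrt x\,e^{\pm i\theta}$, so that

$$
P(z)=(z^2-2\sqrt x\cos\theta\,z+x)(\alpha z^2-bz+\beta/x).
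$$

The coefficients of $z$ and $z^3$ give two independent linear equations for $(\cos\theta,b,E)$. Their solutions form a line, parametrized by a real number $s$. The coefficient of $z^2$ then constrains $s$:

$$
\cos\theta=\frac{s(x-1)}{\sqrt x},\qquad b=\frac{2s\ell}x,\qquad E=s\omega,\qquad s^2N(w)=w+K.\tag{13}
$$

The remaining roots obey $\alpha^2(x-z_1^2)(x-z_4^2)=w^2-xb^2$. If this is negative, they are real and lie on opposite sides of the circle $|z|=\sqrt x$. If they are real with $|z_1|\le\sqrt x\le|z_4|$, it is nonpositive. Together with $\cos^2\theta\le1$, this gives the window

$$
\frac{xw^2}{4\ell^2}\le s^2\le\frac{x}{(x-1)^2}.\tag{14}
$$

The ratio of the lower to the upper bound is $T^2$. At the upper and lower bounds, $K=s^2N-w$ takes the respective values

$$
F_1=\frac{xN(w)}{(x-1)^2}-w,\qquad F_2=\frac{xw^2N(w)}{4\ell^2}-w=\Lambda-(1+2T)w,\tag{15}
$$

where, by (12),

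$$
\Lambda=\frac{xw^2\omega^2}{4\ell^2}=\tfrac14(1+2T)w^2+DT^2\ \ge0.\tag{16}
$$

Let $J=(X_-,X_+)$ be the maximal interval around $x=1$ on which $|T|<1$. Explicitly,

$$
T=\frac{(x-1)(x^2+\tau)}{2x(x-\tau)},
$$

and by (12) $T=-1$ only where $\omega=0$. Hence $\omega\neq0$ on $J$, and $w(x)$ is monotonic there because $w'=\omega/x$. The endpoint $X_+$ is finite, with $T(X_+)=1$.

At any point where $T=1$ we have

$$
\omega=\frac{2(x-1)w}{x+1},\qquad w-\alpha-\beta=\frac{(x-1)^2w}{2x},\qquad \Lambda=\tfrac34w^2+D=\frac{4xw^2}{(x+1)^2}.\tag{17}
$$

Since $C(w)=(w-\alpha-\beta)(3w^2+4D)-2w\omega^2$, it follows that $C(w)=0$ and $F_1=F_2=\Phi(w)$ at such a point. The roots of $C$ are related to $J$ as follows.

- If $D>0$, then $X_-=\sqrt\tau$, where $T=-1$ and $F_1=F_2=w=2\,\mathrm{sgn}(\alpha)\sqrt D$. By (6), $w(X_+)$ is the only real root of $C$.
- If $D=0$, then $J=(0,3)$. The roots of $C$ are $0$ and $w(X_+)=3\alpha$.
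- If $D<0$, then $X_->0$ and $T(X_-)=1$. At $w=\pm\sqrt{-4D/3}$ we have $C=32Dw/3$, so these two points separate three real roots. By (17), the two distinct roots $w(X_\pm)$ are the outer ones.

*The key inequality.* A third root could conceivably cross the circle $|z|=\sqrt x$ in the middle of a band, without affecting the band edges. We exclude this by showing that, for $D\neq0$,

$$
F_2(x)\le K_c\qquad\text{for all }x\in[X_-,X_+].\tag{18}
$$

Put $\phi(w)=w^2/4-w$. Then $F_2=(1+2T)\phi(w)+DT^2$ and $\Phi=3\phi+D$.

(i) Let $D<0$. Equation (16) forces $1+2T>0$. Let $\phi_*$ be the larger value of $\phi$ at the two outer roots of $C$. By convexity, $\phi\le\phi_*$ between them. We have

$$
C(2\alpha)=-4\alpha(\alpha-\beta)^2,\qquad C(2\beta)=-4\beta(\alpha-\beta)^2,
$$

so $2\alpha$ and $2\beta$ both lie between the outer roots. Moreover,

$$
\phi(2\alpha)+D=\alpha(\alpha+\beta-2),\qquad \phi(2\beta)+D=\beta(\alpha+\beta-2).
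$$

One of these is nonnegative, so $\phi_*\ge|D|$. Therefore

$$
K_c-F_2\ge3\phi_*+D-F_2\ge(1-T)\,[2\phi_*+D(1+T)]\ge0.
$$

(ii) Let $D>0$ and $\alpha<0$. Then $w(X_+)\le w<0$, so $0<\phi(w)\le\phi(w(X_+))$. Hence $F_2\le\Phi(w(X_+))$.

(iii) Let $D\ge1$ and $\alpha>0$. Then $2\le2\sqrt D\le w\le w(X_+)$, and $\phi$ increases on this range. At fixed $w$, $F_2$ is convex in $T$. Its value at $T=1$ is at most $\Phi(w(X_+))$. Its value at $T=-1$ is at most $D-\phi(2\sqrt D)=2\sqrt D$.

(iv) Let $0<D<1$ and $\alpha>0$, so that $0<w\le w(X_+)$. Suppose first that $1+2T\ge0$. If $w\le4$, then $F_2\le D\le2\sqrt D$. If $w>4$, then $F_2\le\Phi(w(X_+))$.

Suppose instead that $1+2T=-r^2$ with $0<r\le1$. Equation (16) gives $rw\le2\sqrt D<2$. Since $\phi$ decreases on $[0,2]$,

$$
F_2=r^2w-\tfrac14(rw)^2+DT^2\le D-\phi(rw)\le D-\phi(2\sqrt D)=2\sqrt D.
$$

This proves (18).

*Sufficiency of (c).* Assume first that $K>K_c$ and $D\Gamma\ne0$. We construct a real band and count the zeros of $\chi_L$ on it, in the spirit of angular counting arguments for polynomial recurrences [17].

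At $x=1$ we have $N=(\alpha-\beta)^2>0$, so $F_1\to+\infty$ there. At $X_\pm$ we have $F_1=F_2<K$ by (18). Let $x_-<1<x_+$ be the solutions of $F_1=K$ nearest to $1$. They lie in $J$, and $F_2<K\le F_1$ between them. Since $F_1-F_2=(1-T^2)xN/(x-1)^2$, we have $N>0$ on this interval.

Consequently $s=\sqrt{(w+K)/N}$ is positive and satisfies (14). The lower bound is strict, and the upper bound is attained only at $x_\pm$. Equation (13) thus gives real nonzero energies of fixed sign, at which $z_1,z_4$ are real and

$$
|z_1|<|z_2|=|z_3|<|z_4| ,\tag{19}
$$

while $\cos\theta$ runs from $-1$ to $1$. Different interior points $x$ give different $\lambda$, because $P$ has only one nonreal conjugate pair.

Label this pair so that $y=\alpha z_3z_4$ lies in the upper half-plane, and traverse the band so that $\arg y$ goes from $0$ to $\pi$. By (19), $|y|^2>|D|$. Hence $w_1=y+D/y$ is positive at the starting edge and lies in the upper half-plane inside the band. Also $w_2=\bar w_1$, and $w_3$ is real. With $\zeta=z_2/z_4$ and $\zeta'=z_1/z_3$,

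$$
V_n(w_1)-V_n(w_3)=y^n(1-\zeta^n)(1-\zeta'^{\,n}).
$$

Subtracting the constant $V_{L+1}(w_3)$ from $V_{L+1}(w)$ leaves the integral (9) unchanged and removes the pole at $w_3$. The other two residues give

$$
\chi_L\,\mathrm{Im}\,w_1=\mathrm{Im}\left[(w_1+K)\,y^L\,\frac{1-\zeta^{L+1}}{1-\zeta}\,\frac{1-\zeta'^{\,L+1}}{1-\zeta'}\right].\tag{20}
$$

The four factors containing $\zeta$ or $\zeta'$ have positive real part and are real at both edges, so they contribute no net phase. The phase of $w_1+K$ starts at zero, since $K>0$, and stays in $[0,\pi]$. The phase of $y^L$ goes from $0$ to $L\pi$.

The phase of the bracket therefore passes through $\pi,2\pi,\dots,(L-1)\pi$ inside the band. This gives $L-1$ distinct positive roots of $\chi_L$. The last root is real because $\chi_L$ has real coefficients. By (10), it vanishes for odd $L$ and has the sign of $D^{L/2}$ for even $L$. This is the finite-size statement of the theorem.

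The remaining points of (c) follow by continuity. In reduced units the argument involves only $(\alpha,\beta,K)$. The threshold $K_c$ is upper semicontinuous, because the real roots of $C$ are locally bounded and their limits are real roots. Every point of (c) is therefore a limit of points already treated. We may keep the sign of $D$, and take $D>0$ when the limit has $D=0$. Continuity of the roots of $\chi_L$, together with (10), completes the proof of sufficiency.

*Necessity of (c).* Suppose that $\Gamma\ne0$, $u^2\ne v^2$ and $\mu$ is supported in $[0,\infty)$. Reflect the ladder so that $|\alpha|d_-^2\ge|\beta|d_+^2$, which implies $\alpha d_-\ne0$.

*Step 1.* In the upper half-plane define

$$
y(\lambda)=\exp\int\ln(\lambda-\lambda')\,d\mu(\lambda').
$$

By (11), $|y|=Y$. For large $|\lambda|$ the dominant root of the sextic is analytic and asymptotic to $\lambda$, so it equals $y$. By analytic continuation $y$ is a root everywhere, and it therefore extends continuously to the real axis. It satisfies $y\le0$ for $\lambda\le0$.

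The function $y$ can vanish only if $D=0$ and $Q=w^3$. For $D=0$ we have $Q(0)=-4\lambda\alpha d_-^2$, so $y\ne0$ for $\lambda>0$. On that half-line,

$$
\varphi(\lambda)=\arg y=\pi\mu\big((\lambda,\infty)\big)
$$

is continuous and nonincreasing, and it vanishes for large $\lambda$. If $y(0)\ne0$, then $\varphi(0^+)=\pi$.

If $y(0)=0$, then $D=K=0$, which we call the collapsed case. There $Q=w^3-\lambda N$, and $N(0)=4\alpha d_-^2$ is positive by (8). Thus $\alpha>0$ and $Y\propto|\lambda|^{1/3}$ as $\lambda\to0$. It follows that $\mu(\{0\})=1/3$ and $\varphi(0^+)=2\pi/3$.

In either case the interval $I=\{\lambda>0:0<\varphi<\pi\}$ contains a point where $\varphi=\pi/2$.

*Step 2.* On $I$ write $y=\alpha z_3z_4$, where $z_3,z_4$ are two roots of largest modulus. Since $y$ is nonreal, one of them, say $z_3$, is nonreal and has its conjugate $z_2$ among the other two roots. Hence $|z_1|\le|z_2|=|z_3|\le|z_4|$.

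The roots $z_1,z_4$ are real. Otherwise they would be conjugate, giving $z_1z_4=z_2z_3$ and $w_3^2=4D$. Then $0=Q(w_3)=-\lambda N(w_3)$, which contradicts (8).

Where $\varphi=\pi/2$, the root $z_3$ is purely imaginary. The equation $\mathrm{Im}\,P(z_3)=0$ then reads $d_+|z_3|^2=d_-$. Hence $\delta>0$, and we pass to reduced units.

*Step 3.* Equations (13) and (14) now hold on $I$, with $x=|z_3|^2$ continuous and the upper bound strict. Here $\ell\neq0$, because $\ell=0$ and $w^2\le xb^2$ would force $w=0$ and then $\alpha=0$. Thus $|T|<1$ on $I$. Since $x=1$ where $\varphi=\pi/2$, the variable $x$ stays in $J$.

The number $\alpha z_4$ has the sign of $b=\alpha(z_1+z_4)$. By (13), $\cos\varphi$ therefore has the sign of $\alpha(x-1)$.

Consider an end of $I$ where $\varphi$ tends to $0$ or $\pi$. There $\cos^2\theta\to1$. The limit of $x$ is positive because $y\neq0$. It differs from $1$, because $x\to1$ would keep $s=E/\omega$ bounded and give $\cos\theta\to0$. We obtain points

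$$
X_-\le x_-<1<x_+\le X_+,\qquad F_1(x_\pm)=K.\tag{21}
$$

In the collapsed case we obtain only $x_+$, which is all that is used below when $D=0$.

*Step 4.* Differentiating (15) and using (12) gives

$$
F_1'(x)=\frac{2(1-T)\,G(x)}{(x-1)^3},\qquad G=\ell\,\big(x-x^{-1}-\omega\big).
$$

We have $G(1)=-(\alpha-\beta)^2<0$. Also $\ell$ has constant sign on $J$, and $x(x-x^{-1}-\omega)$ is linear in $x^2$. If $G(X)<0$ at an endpoint $X$ of $J$, then $G<0$ on the whole way from $1$ to $X$. In that case $F_1$ decreases towards $X$, and (21) gives $K\ge F_1(X)$.

At an endpoint with $T=1$, Eq. (17) gives

$$
G=\frac{(x-1)^2(x+1)}{4x}\,(2w-\Lambda),\qquad \Phi(w)=\Lambda-3w.
$$

Because $\Lambda\ge0$, the inequality $\Phi(w)>0$ implies $G<0$, and so $K\ge\Phi(w)$. The function $\Phi$ is convex, and $\Phi(0)=0$ when $D=0$. By the list following (17), $K$ therefore bounds every positive value of $\Phi$ at a real root of $C$.

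It remains to show that $K\ge2\,\mathrm{Re}\sqrt D$.

- If $D<0$, the negative outer root has $\Phi>0$, so $K>0$.
- If $D=0$, the sextic at $\lambda=0$ is $y^5(y+K)$. Hence $-K=y(0)\le0$.
- If $D>0$ and $\alpha<0$, then $K\ge\Phi(w(X_+))\ge6\sqrt D$.
- If $D>0$ and $\alpha>0$, then at $X_-$ we have $G=\alpha(1-x)(x^2-1)<0$. Hence $K\ge F_1(X_-)=2\sqrt D$.

Thus $K\ge K_c$, and the theorem is proved. ∎

The two entries of (5) describe two ways of losing reality. The first is the touching of the bands at $E=0$. The second is a triple root of $P$ at a band edge, an instance of the saddle-point mechanism of Ref. [10]. The theorem shows that no other mechanism bounds region (c).

*The midgap pair.* Let $K>K_c$, $D\Gamma\ne0$ and $u^2\ne v^2$. Near $\lambda=0$ the dominant root $w_1$ of $Q$ is the one close to $-K$. There $\chi_L/y^{L+1}$ converges exponentially fast to $(w_1+K)/Q'(w_1)$, which has a simple zero at $\lambda=0$. By Rouché's theorem, one root of $\chi_L$ is exponentially small in $L$. The band is bounded away from zero, so this is the root left over after (20).

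*Fate of the balanced phases.* For $D\ge0$ we have $\Phi\ge D/\delta-3\delta$. For $D<0$, case (i) gives $K_c\ge2|D|/\delta$. Condition (c) therefore implies

$$
\delta\,(u^2+v^2+\delta)\ge|D|.\tag{22}
$$

Consider a balanced point with $u^2v^2\ne0$ and $u^2\ne v^2$. Nearby, $\delta\to0$ while $D\to u^2v^2$. Conditions (b) and (c) both fail there, as do their imaginary counterparts. *Every sufficiently weak imbalance with $\Gamma\ne0$ thus makes the bulk spectrum neither real nor imaginary.* Even a reciprocal imbalance suffices, since $\Gamma=4\Delta t^2(t_0\gamma_0-\bar t\bar\gamma)$ when $\Delta\gamma=0$.

The exceptional lines $uv=0$ behave in the opposite way. Take a point on them with $u^2+v^2>0$, say with $p_-=0$. Fix an arbitrarily small $d_+>0$ and let $d_-\to0^+$. The reduced $\alpha$ and $\beta$ stay fixed while the reduced $K$ diverges, so eventually $K>K_c$. This is an open condition in all six parameters. The stable real phase therefore reaches every such point, and the stable imaginary phase reaches those with $u^2+v^2<0$.

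Imbalance can also restore reality. Let $\bar t=t_0=1$ and $\gamma_0=\Delta\gamma=0$. The balanced ladder is complex for small $\bar\gamma\neq0$, since $u^2>0>v^2$. Now fix $0<\Delta t<1$. At $\bar\gamma=0$ we have $K=4-2\delta>2\delta=K_c$, so the bulk spectrum is real for all sufficiently small $\bar\gamma$.

*A fractional exceptional flat band.* Let $D=K=0$ with $u^2\ne v^2$, which is impossible for balanced legs. Expanding (9) gives

$$
\chi_L=\sum_{n\ge0}\frac{\lambda^n}{2\pi i}\oint w^{L-1-3n}N(w)^n\,dw .
$$

All terms with $3n<L$ vanish, so $E=0$ has algebraic multiplicity at least $2\lceil L/3\rceil$. As in Step 1, $Y\propto|\lambda|^{1/3}$, so its limiting weight is exactly $1/3$.

By (8), $\Sigma\ne0$, and one of $A,B$ is invertible. An eigenvector is then fixed by its value on one end cell, so at most two are independent. Hence $E=0$ is an exceptional point of order at least $\lceil L/3\rceil$, although there is no PBC flat band. An example that also satisfies (c) is $t_1=2$, $t_0=\gamma_0=1/2$ and $t_2=\gamma_1=\gamma_2=0$.

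## IV. Non-Hermitian skin effect

For $K>K_c$ and $D\Gamma\ne0$, Eq. (19) shows that the conjugate roots are the middle pair, which defines the GBZ [2]. Equation (13) therefore gives the GBZ and the band in closed form. In reduced units,

$$
\cos^2\theta=\frac{(x-1)^2}{x}\,\frac{w+K}{N(w)},\qquad E^2=\omega^2\,\frac{w+K}{N(w)},\qquad x_-\le x\le x_+ .\tag{23}
$$

Undoing the IGT gives the inverse skin depth

$$
\xi^{-1}=\ln|z|=\tfrac12\ln\left(x\,d_-/d_+\right),
$$

which is positive for localization on the left. It varies across the band, unlike in the balanced ladder, so no uniform IGT removes it.

For $\Delta\gamma=0$ it changes sign at $x=1$, where $E^2=4(t_0^2-\bar\gamma^2)$ and $\varphi=\pi/2$. In the thermodynamic limit, exactly half of the bulk modes therefore have each sign. This is a bipolar skin effect [18] with a real spectrum.

*Real-energy curves do not imply a real spectrum.* Conjecture 1.1 of Ref. [14] concerns real banded block Toeplitz matrices with $k\times k$ blocks. It states that the non-Bloch spectrum is real if and only if the set of $z$ at which the symbol has a real eigenvalue contains $k$ Jordan curves around the origin. The "if" direction fails for

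$$
A=\begin{pmatrix}1&2\\1&1\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\2&0\end{pmatrix}.
$$

Here $\delta=0$, $\Gamma=2$, $u^2=4$ and $v^2=1$, so the theorem says that the bulk spectrum is not real. It is contained in the non-Bloch spectrum $|z_2|=|z_3|$, because $\ln Y$ is harmonic elsewhere.

To find the curves, consider $P=-z^4-2Ez^3+(E^2-5)z^2-2$. At $E=0$ it has two distinct roots on the positive imaginary axis. For large real $E$ all four roots are real, being asymptotic to $\pm\sqrt2/E$ and $(-1\pm\sqrt2)E$. Follow each of the two roots from $E=0$ until it first becomes real, which happens at a nonzero point.

Since $\mathrm{Im}\,P(i\rho)=2E\rho^3$, each arc stays in one quadrant. Each is simple, because $\mathrm{tr}\,h(z)=2z$ prevents a nonreal $z$ from having two real energies. The symmetries $z\to\bar z$ and $(z,E)\to(-z,-E)$ complete each arc to a Jordan curve around the origin. The two curves cross the imaginary axis at different points, so they are distinct. The conjectured criterion is satisfied, yet the spectrum is not real.

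## V. Wave packet dynamics

The theorem also determines when the open ladder is dynamically unstable. Outside (a)–(c), a finite fraction of the modes grows at a rate bounded below independently of $L$, for all large $L$. Under (a)–(c), no mode grows exponentially at any length, except one midgap mode when $D<0$ and $L\equiv2\pmod4$. For $K>K_c$ its growth rate is exponentially small in $L$, and adding one cell removes the instability.

Complete compact localization does not survive imbalance. On the infinite ladder, all compact packets remain compact at a time $t\ne0$ only if $e^{-ith(z)}$ is a Laurent polynomial in $z$. Its determinant is $e^{-2it(d_+z+d_-/z)}$, which forces $d_\pm=0$. Its trace is then $2\cos\big(t\sqrt{u^2+v^2+p_+z^2+p_-z^{-2}}\big)$, which forces $p_\pm=0$.

Conversely, these conditions give $h^2=K$, so that

$$
e^{-ith}=\cos(\sqrt K\,t)-ih\,\frac{\sin(\sqrt K\,t)}{\sqrt K},
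$$

which becomes $1-ith$ at $K=0$. The diabolical and exceptional cages of Ref. [8] are therefore the only ones in the six-parameter family.

## VI. Conclusion

We have extended the OBC phase diagram of the non-Hermitian Creutz ladder from balanced legs to arbitrary hoppings. Away from two solvable hypersurfaces, a real bulk spectrum is equivalent to $\delta>0$ and $K\ge K_c$, and the same condition controls every finite length. The real and imaginary regions of the balanced model are generically unstable, while its exceptional lines border phases that survive perturbations of all six hoppings.

The reduction to a cubic that is linear in $E^2$ relies on the absence of rung hopping and on-site potentials. Whether a comparably explicit criterion holds in their presence remains open.
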